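# Existence and Non-Monotonicity of Switching Curves for Scheduling Impatient Customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-class Markovian queue with abandonments is a basic model for scheduling impatient customers. With equal service rates, a priority rule is optimal if the more valuable class is also the less patient one. In the opposite case, it has been an open question whether optimal policies follow a monotone switching curve. This paper answers the question negatively. Monotonicity fails for *all* arrival rates, service rates and distinct abandonment rates, as soon as the two rewards are sufficiently close. This holds for both discounted and long-run average objectives. We also prove that a switching curve does exist when the impatient class arrives rarely, and that with unequal service rates there need not be one in either coordinate.

## 1 Introduction

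In a multi-class Markovian queue with linear holding costs, a fixed priority order, the $c\mu$ rule, is optimal [4]. The picture changes when waiting customers may leave. The server may then want to keep patient customers in reserve, so that it has work to do once the impatient ones have gone. Whether this pays off depends on the queue lengths.

Several approximations of this problem are well understood. Atar, Giat and Shimkin [1] show that the $c\mu/\theta$ priority rule is asymptotically optimal in overloaded many-server systems, and Ayesta, Jacko and Novak [2] derive an index heuristic. Larrañaga, Ayesta and Verloop [9] solve the two-class fluid model, in which a switching curve appears in underload.

Exact results for the stochastic model concern priority rules. Down, Koole and Lewis [5] treat two classes with a common service rate. They prove that the class with the higher reward should have priority if it also abandons faster. Bhulai, Blok and Spieksma [3] give sufficient conditions for priority with any number of classes. For the case in which no priority rule is optimal, the structure of optimal policies, and their monotonicity in particular, was left open in [5]. In many related two-dimensional models, monotone switching curves are obtained by propagating convexity properties of the value function [7, 8].

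An example shows what goes wrong here. Suppose there are no arrivals and the service rate is 1. Class 1 pays 25 per service and abandons at rate 1. Class 2 pays 24 and abandons at rate 2. With 17 customers of class 1 present, the optimal decision is as follows.

| customers of class 2 | 1 | 2 | sufficiently many |
|---|---|---|---|
| class to be served | 1 | 2 | 1 |

Informally, a class 1 customer kept in reserve gains value as the first idle period approaches. A lone class 2 customer is therefore best served at a particular moment, and a group of them requires an earlier start. With very many class 2 customers, idleness is remote and the reserve is worthless.

This paper shows that the phenomenon is general. For equal service rates, the pattern 1, 2, 1 occurs at every load and for all distinct abandonment rates, provided the patient class pays only slightly more. The number of columns of the state space that display it tends to infinity as the rewards approach each other. This settles the monotonicity question.

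Secondly, we prove that optimal policies have a threshold in the number of *patient* customers if the arrival rate of the impatient class is zero or small. The other arrival rate is unrestricted. We do not prove this threshold property for all arrival rates. Finally, we show that for unequal service rates thresholds can fail in both coordinates at once.

*Organisation of the paper.* Section 2 introduces the model. Section 3 derives equations and bounds for the marginal values of customers. Section 4 treats monotonicity, Section 5 the existence of switching curves, and Section 6 unequal service rates. Section 7 concludes. The proofs are given in the appendices.

## 2 Preliminaries

*The queue.* Customers of class $i\in\{1,2\}$ arrive according to a Poisson process of rate $\lambda_i\ge0$. Their service times are exponential with rate $\mu_i>0$. Each of them abandons at rate $\beta_i>0$, whether in service or not. There is one server, which may preempt and may idle. Completing a class $i$ service yields a reward $R_i>0$.

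A state is a pair $z=(x,y)\in\mathbb N^2$ counting the customers of classes 1 and 2. With $e_1,e_2$ the unit vectors, arrivals and abandonments have the generator $L=L_1+L_2$, where
$$L_if(z)=\lambda_i\big(f(z+e_i)-f(z)\big)+\beta_iz_i\big(f(z-e_i)-f(z)\big).$$
We write $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$.

*Objectives.* For $\alpha>0$ the objective is the expected reward discounted at rate $\alpha$. For $\alpha=0$ it is the long-run average reward. By flow balance, maximising either is equivalent to minimising holding costs with rates $c_i=(\alpha+\beta_i)R_i$. Both objectives are covered by the optimality equation
$$\alpha W(z)+g=LW(z)+\max\Big(\{0\}\cup\big\{\mu_i\big(R_i+W(z-e_i)-W(z)\big): z_i\ge1\big\}\Big). \tag{1}$$
A *solution* is a pair $(g,W)$ that satisfies (1), $W(0)=0$, and
$$0\le W(z+e_i)-W(z)\le\frac{\mu_iR_i}{\alpha+\mu_i+\beta_i}\qquad(z\in\mathbb N^2,\ i=1,2). \tag{2}$$
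An action is *optimal* in $z$ if it attains the maximum in (1). By (2), idling is never optimal in a non-empty state. The following standard facts justify this terminology.

**Lemma 1.** *A solution exists. If $\alpha>0$, or if $\lambda_1,\lambda_2>0$, then a stationary deterministic policy is optimal from every initial state if and only if it takes an optimal action in every state.*

In the remaining case some states are transient, and we take the condition of Lemma 1 as the definition of optimality. All results below hold for every solution.

*Switching curves.* A *row* of the state space fixes $y\ge1$ and lets $x\ge1$ vary. A *column* fixes $x\ge1$ and lets $y\ge1$ vary.

**Definition 1.** A stationary deterministic policy has a *switching curve* if its action changes at most once along every row, or at most once along every column. It is *monotone* if both hold.

This notion of monotonicity is deliberately weak. It includes the priority rules and all policies given by an increasing or a decreasing curve.

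## 3 Marginal values

In Sections 3–5 we assume $\mu_1=\mu_2=\mu$. Let $\widehat W(0)=0$, and let $\widehat W(z)=\max_{i:z_i\ge1}\{R_i+W(z-e_i)\}$ for $z\neq0$. Then $\widehat W\ge W$, and (1) reads
$$\alpha W+g=LW+\mu(\widehat W-W).$$
Put $\delta=R_1-R_2$ and $\gamma=\beta_2-\beta_1$, and define
$$u(z)=W(z+e_1)-W(z),\qquad v(z)=W(z+e_2)-W(z),\qquad D=u-v-\delta.$$
Let $\hat u$ and $\hat v$ be the corresponding increments of $\widehat W$.

The sign of $D$ determines the decisions. In state $(x+1,y+1)$, serving class 2 is optimal if and only if $D(x,y)\ge0$. Serving class 1 is optimal if and only if $D(x,y)\le0$.

We use the convention $u(-1,y)=R_1$. All other terms whose argument lies outside $\mathbb N^2$ are omitted.

**Lemma 2.** *The marginal values satisfy*
$$(\alpha+\beta_1)u=Lu+\mu(\hat u-u),\qquad(\alpha+\beta_2)v=Lv+\mu(\hat v-v), \tag{3}$$
$$(\alpha+\beta_1+\mu)D(z)=LD(z)+\mu D(z-e_2)^+-\mu D(z-e_1)^-+\gamma v(z)-(\alpha+\beta_1)\delta. \tag{4}$$
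*Moreover:*

1. *If serving class $i$ is optimal in $z$, then $\hat u(z)\ge u(z-e_i)$ and $\hat v(z)\ge v(z-e_i)$. Also $\hat u(0)=R_1$ and $\hat v(0)=R_2$.*
2. *$\hat u(z)\le\max\{u(z-e_1),u(z-e_2)\}$ for all $z$, and $\hat v(z)\le\max\{v(z-e_1),v(z-e_2)\}$ if $y\ge1$.*
3. *$\hat u(x,0)=u(x-1,0)$ and $\hat v(x,0)=\max\{v(x-1,0),\,u(x-1,0)-\delta\}$.*

Up to relabelling the classes, the case not covered by the priority theorem of [5] is $\delta>0$ and $\gamma>0$. Class 1 is then both more valuable and more patient. For this case, define $\bar u(-1)=R_1$, $h(0)=1$, and
$$\bar u(x)=\frac{\mu+\beta_1x}{\alpha+\beta_1+\mu+\beta_1x}\,\bar u(x-1),\qquad h(y)=\frac{\mu+\beta_2y}{\gamma+\mu+\beta_2y}\,h(y-1).$$
Both sequences decrease to zero. Moreover $\bar u(x)=O(x^{-p})$, where $p=1+\alpha/\beta_1$.

**Lemma 3.** *Let $\delta,\gamma>0$. Then $u(x,y)\le\bar u(x)$ and $v(x,y)\le\bar u(x)h(y)$. Furthermore, $D<0$ outside a finite set that does not depend on $\lambda_1$ and $\lambda_2$.*

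Thus class 1 has priority in all but finitely many states. What remains to be understood is the shape of the exceptional set.

## 4 Monotonicity of optimal policies

Since rewards can be rescaled, we may take $R_1=1$.

**Theorem 1.** *Fix $\mu>0$, $\lambda_1,\lambda_2\ge0$, $\alpha\ge0$ and $0<\beta_1<\beta_2$. There are constants $c,\delta_0>0$ and an integer $y^*\ge2$ such that the following holds for $R_1=1$, $R_2=1-\delta$ and all $0<\delta<\delta_0$. For at least $c\,\delta^{-1/p}$ consecutive values of $x$, the unique optimal action is to serve*

- *class 1 in state $(x,1)$,*
- *class 2 in state $(x,y^*)$, and*
- *class 1 in state $(x,y)$ for all sufficiently large $y$.*

The proof considers the columns in which $u$ slightly exceeds $\delta$. These lie at distance of order $\delta^{-1/p}$ from the origin, where $u$ hardly changes over a bounded range of $y$. The decision is therefore governed by $v$. This is of order $\delta$ for $y=0$, but is a small fraction of $\delta$ once $y$ is moderately large.

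For $\beta_1=\beta_2$, a priority rule is optimal [5]. Together with Theorem 1 this yields a dichotomy.

**Corollary 1.** *Fix all rates, with $\mu_1=\mu_2$. A monotone optimal policy exists for every choice of rewards if and only if $\beta_1=\beta_2$.*

*Example 1.* We verify the instance from the introduction. It has $\alpha=\lambda_1=\lambda_2=0$, $\mu=\beta_1=1$, $\beta_2=2$ and, after rescaling, $R_1=1$ and $\delta=1/25$. Equation (3) gives $u(x,0)=1/(x+2)$. Substituting $v=u-D-\delta$ in (4) gives
$$(x+2y+3)D(x,y)=xD(x-1,y)+2yD(x,y-1)+D(x,y-1)^+-D(x-1,y)^-+u(x,y)-2\delta.$$
By induction,
$$D(x,0)=\frac1{2(x+3)}-\frac{2\delta}3\qquad(x\le16).$$
This is positive for $x\le15$ and equals $-1/2850$ for $x=16$.

For $x\le16$, equation (3) now reads $(x+4)u(x,1)=xu(x-1,1)+3u(x,0)+D(x,0)^-$. A second induction shows that, for $x\le15$,
$$u(x,1)=\frac{2x+9}{2(x+3)(x+4)},\qquad D(x,1)=\frac{5x+28}{8(x+4)(x+5)}-\frac{4\delta}5>0.$$
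For $x=16$ these expressions are lower bounds, so $D(16,1)\ge1/7000$. Hence class 1 must be served in $(17,1)$ and class 2 in $(17,2)$. By Lemma 3, class 1 must be served in $(17,y)$ for large $y$. ∎

## 5 Existence of switching curves

Theorem 1 rules out thresholds along columns. Along rows there is a positive result.

**Theorem 2.** *Let $\mu_1=\mu_2$, $R_1>R_2$ and $\beta_1<\beta_2$, and let $\alpha,\lambda_1\ge0$ be arbitrary.*

1. *If $\lambda_2=0$, then $v(x,y)$ is non-increasing in $x$ and $D(x,y)$ is strictly decreasing in $x$.*
2. *There is $\lambda^*>0$ such that for every $\lambda_2\in[0,\lambda^*)$ there are thresholds $t(y)\in\mathbb N$ with the following property. It is optimal to serve class 2 in a state $(x,y)$ with $y\ge1$ if $x\le t(y)$, and to serve class 1 otherwise.*

The usual inductive proof that $v$ decreases in $x$ needs, at the switching curve, that $v$ decreases in $y$. That property in turn does not propagate through states in which an additional class 2 customer makes the server turn to class 1. We avoid it altogether. Each row is treated as a one-dimensional equation, and we compare this equation at a local minimum and at a later, approximate, local maximum.

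In Example 1 the resulting curve has $t(1)=16$, $t(2)\ge17$, and $t(y)=0$ for large $y$.

## 6 Unequal service rates

The assumption $\mu_1=\mu_2$ cannot be dropped from Theorem 2, even in light traffic.

**Theorem 3.** *Let*
$$\beta_1=1,\quad\beta_2=2,\quad\mu_1=\varepsilon,\quad\mu_2=4\varepsilon,\quad R_1=\frac1\varepsilon+\frac1{20},\quad R_2=\frac1{4\varepsilon}.$$
*If $\varepsilon>0$ and $\alpha,\lambda_1,\lambda_2\ge0$ are sufficiently small, then the unique optimal action is to serve class 1 in the states $(1,1)$, $(20,1)$ and $(1,401)$, and class 2 in the states $(2,1)$ and $(1,2)$. In particular, no optimal policy has a switching curve.*

Here the action changes at least twice along both the first row and the first column. The switching-curve structure of the fluid model [9] therefore does not carry over to the stochastic model in general.

## 7 Conclusion

For equal service rates and distinct abandonment rates, optimal policies are not monotone when the patient class pays slightly more, whatever the load. They do have a threshold in the number of patient customers when impatient customers arrive rarely. For unequal service rates, thresholds can fail in both coordinates.

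It remains open whether Theorem 2(2) holds for every $\lambda_2$. Our induction over rows requires that the process cannot move to a higher row, and it reaches positive $\lambda_2$ only by perturbation.

## References

1. R. Atar, C. Giat, and N. Shimkin. The $c\mu/\theta$ rule for many-server queues with abandonment. *Operations Research*, 58, 2010.
2. U. Ayesta, P. Jacko, and V. Novak. A nearly-optimal index rule for scheduling of users with abandonment. In *IEEE INFOCOM*, 2011.
3. S. Bhulai, H. Blok, and F. M. Spieksma. $K$ competing queues with customer abandonment: optimality of a generalised $c\mu$-rule by the smoothed rate truncation method. *Annals of Operations Research*, 317, 2022.
4. C. Buyukkoc, P. Varaiya, and J. Walrand. The $c\mu$ rule revisited. *Advances in Applied Probability*, 17, 1985.
5. D. G. Down, G. Koole, and M. E. Lewis. Dynamic control of a single-server system with abandonments. *Queueing Systems*, 67, 2011.
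6. X. Guo and O. Hernández-Lerma. *Continuous-Time Markov Decision Processes*. Springer, 2009.
7. B. Hajek. Optimal control of two interacting service stations. *IEEE Transactions on Automatic Control*, 29, 1984.
8. G. Koole. Monotonicity in Markov reward and decision chains: theory and applications. *Foundations and Trends in Stochastic Systems*, 1, 2006.
9. M. Larrañaga, U. Ayesta, and I. M. Verloop. Dynamic fluid-based scheduling in a multi-class abandonment queue. *Performance Evaluation*, 70, 2013.

## A Proof of Lemma 1

Under every policy, the queue lengths are dominated by two independent $M/M/\infty$ queues. The process is therefore non-explosive, and its moments are bounded uniformly in time. In particular, Dynkin's formula applies to functions of linear growth.

Let $\alpha>0$. The action sets are finite, the reward rates are bounded, the jump rates grow linearly, and $x+y$ has drift at most $\lambda_1+\lambda_2$. Under these conditions the optimal discounted value $V$ satisfies the discounted optimality equation [6, Ch. 6]. This equation is (1) with $W=V-V(0)$ and $g=\alpha V(0)$.

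The bounds (2) follow from the usual coupling. A system with an extra customer may ignore it, which gives the lower bound. A system without that customer may simulate it and idle whenever it would be served. Only the reward of the simulated customer is lost, and its expected discounted value is at most $\mu_iR_i/(\alpha+\mu_i+\beta_i)$.

By (2) and $g=LW(0)$, solutions are pointwise bounded as long as $\lambda_i$ and $\mu_iR_i/\beta_i$ stay bounded. A diagonal argument thus extracts a pointwise convergent subsequence from any such sequence of solutions. Letting $\alpha\downarrow0$ gives a solution for $\alpha=0$.

Finally, call the amount by which an action falls short of the maximum in (1) its *regret*. For $\alpha>0$, Dynkin's formula shows that the value of a policy equals $W+g/\alpha$ minus its expected discounted regret. For $\alpha=0$, it shows that the average reward equals $g$ minus the average regret. If $\lambda_1,\lambda_2>0$, every stationary policy yields an irreducible positive recurrent chain. In both cases, a stationary policy is optimal exactly when its regret vanishes everywhere. ∎

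## B Proof of Lemma 2

Let $\Delta_if(z)=f(z+e_i)-f(z)$. A direct computation gives $\Delta_iLf=L\Delta_if-\beta_i\Delta_if$. Applying $\Delta_1$ and $\Delta_2$ to the optimality equation yields (3).

By the definition of $D$,
$$\widehat W(z+e_1)=R_1+W(z)+D(z-e_2)^+,\qquad\widehat W(z+e_2)=R_2+W(z)+D(z-e_1)^-. \tag{5}$$
Hence $\hat u(z)-\hat v(z)=\delta+D(z-e_2)^+-D(z-e_1)^-$. Subtracting the two equations in (3) now gives (4).

For item 1, use in the larger state the action that is optimal in $z$. For item 2, use in $z$ the action that is optimal in the larger state. That action is unavailable only if $x=0$ and class 1 is served in $z+e_1$. In this case $\hat u(z)=R_1+W(z)-\widehat W(z)\le R_1=u(-1,y)$. Item 3 is immediate from the definition of $\widehat W$. ∎

## C Proof of Lemma 3

We use a maximum principle, proved by the standard penalisation argument.

**Lemma 4.** *Let $\kappa>0$, and let $f:\mathbb N^2\to\mathbb R$ be bounded above. If for all $z$*
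$$\kappa f(z)\le Lf(z)+\mu\big(Mf(z)-f(z)\big),\qquad\text{where }Mf(z)=\max\{0,f(z-e_1),f(z-e_2)\},$$
*then $f\le0$.*

*Proof.*For $\varepsilon>0$, the function $f(x,y)-\varepsilon(x+y)$ attains its maximum at some $z$. There $Lf(z)\le\varepsilon(\lambda_1+\lambda_2)$ and $f(z-e_i)\le f(z)$. If $f(z)>0$, the hypothesis gives $\kappa f(z)\le\varepsilon(\lambda_1+\lambda_2)$. In either case, $f(x,y)\le\varepsilon(x+y)+\varepsilon(\lambda_1+\lambda_2)/\kappa$ for all $(x,y)$. Let $\varepsilon\downarrow0$. ∎

*The bound on $u$.* Since $\bar u$ decreases,
$$(\alpha+\beta_1)\bar u(x)=(\mu+\beta_1x)\big(\bar u(x-1)-\bar u(x)\big)\ge L\bar u(x)+\mu\big(\bar u(x-1)-\bar u(x)\big).$$
For $f=u-\bar u$, Lemma 2(2) gives $\hat u\le\bar u(x-1)+Mf$. By (3), $f$ satisfies the hypothesis of Lemma 4 with $\kappa=\alpha+\beta_1$.

*The bound on $v$.* Let $\bar v(x,y)=\bar u(x)h(y)$, and put
$$A=\big(\bar u(x-1)-\bar u(x)\big)h(y),\qquad B=\bar u(x)\big(h(y-1)-h(y)\big),$$
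with $B=0$ for $y=0$. Both are non-negative. The recursions for $\bar u$ and $h$ give
$$(\alpha+\beta_2)\bar v\ge(\mu+\beta_1x)A+(\mu+\beta_2y)B\ge L\bar v+\mu(A+B).$$
For $f=v-\bar v$, items 2 and 3 of Lemma 2 and the bound on $u$ give $\hat v\le\bar v+A+B+Mf$. Lemma 4 applies with $\kappa=\alpha+\beta_2$.

*Finiteness.* We have $D\le\bar u(x)-\delta$, which is negative for large $x$. To deal with large $y$, let $k(-1)=\gamma R_1/\beta_1$ and
$$k(y)=\frac{(\mu+\beta_2y)k(y-1)+\gamma R_1h(y)}{\beta_1+\mu+\beta_2y}.$$
By induction, $k(y)\ge\gamma R_1h(y)/\beta_1$, and $k$ is non-increasing. Its limit is zero. Otherwise the differences
$$k(y-1)-k(y)=\frac{\beta_1k(y)-\gamma R_1h(y)}{\mu+\beta_2y}$$
would not be summable.

Let $\bar D(x,y)=k(y)-(\alpha+\beta_1)\delta/(\alpha+\beta_1+\mu)$. Since $v\le R_1h(y)$,
$$(\alpha+\beta_1+\mu)\bar D\ge L\bar D+\mu k(y-1)+\gamma v-(\alpha+\beta_1)\delta.$$
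For $f=D-\bar D$ we have $D(z-e_2)^+\le k(y-1)+Mf(z)$. By (4), Lemma 4 applies with $\kappa=\alpha+\beta_1$. Thus $D\le\bar D$, which is negative for large $y$. Neither $\bar u$ nor $\bar D$ depends on the arrival rates. ∎

## D Proof of Theorem 1

Throughout, $C,c_1,c_2,\dots$ denote positive constants that depend on the rates and on $\alpha$, but not on $\delta$. The value of $C$ may change from line to line. Note that $\bar u$ and $h$ do not depend on $\delta$.

*(i) A lower bound on $u$.* Let $Z_t$ be the state under an optimal stationary policy, started in $(x,0)$. By (3) and Lemma 2(1), the process $e^{-(\alpha+\beta_1)t}u(Z_t)$ is a non-negative supermartingale. Hence
$$u(x,0)\ge e^{-(\alpha+\beta_1)t}\,\Pr(Z_t=0)\,u(0).$$
Equation (3) at $z=0$ gives $u(0)\ge\mu/(\alpha+\beta_1+\mu+\lambda_1+\lambda_2)$.

The system is empty at time $t$ if the patience of every customer who has been present so far has expired. Therefore
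$$\Pr(Z_t=0)\ge(1-e^{-\beta_1t})^x\,e^{-\lambda_1/\beta_1-\lambda_2/\beta_2}.$$
Choose $t$ with $e^{-\beta_1t}=1/(x+1)$. Together with Lemma 3, this gives
$$c_1(x+1)^{-p}\le u(x,0)\le C(x+1)^{-p},\qquad v(x,y)\le C(x+1)^{-p}h(y). \tag{6}$$

*(ii) Slow variation.* By Lemmas 2 and 3, the quantities $\hat u(x,y)$ and $\hat v(x,y)$ lie in $[0,\bar u(x-1)]$. Solve each equation in (3) for the class 1 abandonment term. For $x\ge1$, all other terms are bounded by $C(1+y)x^{-p}$, so
$$|u(x-1,0)-u(x,0)|\le Cx^{-p-1},\qquad|v(x-1,y)-v(x,y)|\le C(1+y)x^{-p-1}. \tag{7}$$
Since $u(x,y+1)-u(x,y)=v(x+1,y)-v(x,y)$, it follows that
$$|u(x,y)-u(x,0)|\le Cy^2(x+1)^{-p-1}. \tag{8}$$

*(iii) A lower bound on $v$.* Put $n=\delta^{-1/p}$, and assume $\delta\le1/2$. By (6), there are constants $0<a<b$ such that
$$u(x-1,0)\ge2\delta\quad(0\le x\le an),\qquad u(x,0)\le\delta\quad(x\ge bn).$$
Let $\kappa=\alpha+\beta_2+\lambda_2+\mu$. Equation (3) at $y=0$, Lemma 2(3) and $v\ge0$ give
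$$\kappa v(x,0)\ge L_1v(x,0)+\mu\delta\,\mathbf 1_{\{x\le an\}}.$$
Let $X_t$ be the birth–death process with generator $L_1$, started in $x$. By Dynkin's formula,
$$v(x,0)\ge\mu\delta\int_0^\infty e^{-\kappa t}\Pr(X_t\le an)\,dt.$$
For $x\le bn$ we have $\mathbb EX_t\le bne^{-\beta_1t}+\lambda_1/\beta_1$. This is at most $an/2$ if $t$ exceeds a constant and $n$ is large. Markov's inequality then yields, for small $\delta$,
$$v(x,0)\ge c_2\delta\qquad(x\le bn). \tag{9}$$

*(iv) The critical columns.* Let $\eta=\min\{c_2,1\}/3$ and
$$I=\{x:(1+\eta)\delta\le u(x,0)\le(1+2\eta)\delta\}.$$
Then $I\subseteq(an-1,bn)$. As $x$ runs from $\lfloor an\rfloor-1$ to $\lceil bn\rceil$, the value $u(x,0)$ passes from at least $2\delta$ to at most $\delta$. By (7), it does so in steps of size at most $C\delta/n$. Hence, for small $\delta$, the set $I$ contains at least $c_3n$ consecutive integers.

Let $x\in I$. By (9),
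$$D(x,0)\le2\eta\delta-c_2\delta<0.$$
By (6) and (8),
$$D(x,y)\ge\delta\big(\eta-Ch(y)-Cy^2/n\big).$$
Fix $y_1\ge1$ with $Ch(y_1)<\eta/2$. Then $D(x,y_1)>0$ once $\delta$ is small enough. Finally, $D(x,y)<0$ for all large $y$ by Lemma 3.

The theorem follows for the columns $x+1$ with $x\in I$, taking $y^*=y_1+1$. ∎

## E Proof of Theorem 2

*Part 1.* Let $\lambda_2=0$. For $y=0$, equation (3) reads
$$(\alpha+\beta_1)u(x,0)=\lambda_1\big(u(x+1,0)-u(x,0)\big)+(\mu+\beta_1x)\big(u(x-1,0)-u(x,0)\big).$$
Starting from $u(-1,0)=R_1$, induction shows $u(x,0)>0$.

Suppose $u(x,0)\ge u(x-1,0)$ for some $x\ge0$. Then
$$\lambda_1\big(u(x+1,0)-u(x,0)\big)\ge(\alpha+\beta_1)u(x,0).$$
This is impossible for $\lambda_1=0$. For $\lambda_1>0$ it can be iterated and gives geometric growth, contradicting (2). So $u(\cdot,0)$ is strictly decreasing on $\{-1,0,1,\dots\}$.

We now fix $y\ge0$ and assume the assertion for all smaller values of $y$. Write $w=v(\cdot,y)$, $\tilde w=v(\cdot,y-1)$ and $\kappa=\alpha+\beta_2$. Terms containing $\tilde w$ are absent for $y=0$. Then
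$$\kappa w(x)=L_1w(x)+\beta_2y\big(\tilde w(x)-w(x)\big)+\mu\big(\hat v(x,y)-w(x)\big). \tag{10}$$
Distinguishing the two actions in state $(x,y+1)$ and using (5), we obtain
$$\hat v(x,y)=\max\{w(x-1)-P(x),\ Q(x)\},$$
where the first entry is omitted for $x=0$, and
$$\begin{aligned}P(x)&=0,&Q(x)&=u(x-1,0)-\delta&&\text{if }y=0,\\P(x)&=D(x-1,y-1)^+,&Q(x)&=\tilde w(x)-D(x-1,y-1)^-&&\text{if }y\ge1.\end{aligned}$$
In both cases $P\ge0$. The function $Q$ is non-increasing, by the monotonicity of $u(\cdot,0)$ or by the induction hypothesis.

*(i) The function $w$ is non-increasing.* Suppose that $\eta=w(m+1)-w(m)>0$ for some $m$. Let $a$ minimise $w$ on $\{0,\dots,m\}$. Let $b$ be the least integer greater than $m$ with $\lambda_1(w(b+1)-w(b))<\kappa\eta$. It exists because $w$ is bounded. Then
$$a<b,\quad w(b)\ge w(a)+\eta,\quad w(b-1)<w(b),\quad L_1w(a)\ge0,\quad L_1w(b)<\kappa\eta.$$
Put
$$\Theta=\beta_2y\big(\tilde w(b)-w(b)\big)+\mu\big(Q(b)-w(b)\big)^+.$$
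Since $\hat v(b,y)-w(b)\le(Q(b)-w(b))^+$, equation (10) at $b$ gives $\kappa w(b)<\kappa\eta+\Theta$. Therefore
$$\Theta>\kappa w(a)\ge0. \tag{11}$$

We claim that $\hat v(a,y)\ge w(a)$. If $Q(b)>w(b)$, then $\hat v(a,y)\ge Q(a)\ge Q(b)>w(a)$. Otherwise, (11) forces $y\ge1$ and $\tilde w(b)>w(b)$, and there are two cases.

- If $a=0$ or $P(a)>0$, then $\hat v(a,y)\ge Q(a)=\tilde w(a)\ge\tilde w(b)>w(a)$.
- If $a\ge1$ and $P(a)=0$, then $\hat v(a,y)\ge w(a-1)\ge w(a)$.

This proves the claim. As also $\hat v(a,y)\ge Q(a)\ge Q(b)$, we obtain
$$\hat v(a,y)-w(a)\ge\big(Q(b)-w(b)\big)^+.$$
For $y\ge1$ we moreover have $\tilde w(a)-w(a)\ge\tilde w(b)-w(b)$. Equation (10) at $a$ now gives $\kappa w(a)\ge\Theta$, contradicting (11).

*(ii) The function $D(\cdot,y)$ is strictly decreasing.* Let $f(x)=D(x+1,y)-D(x,y)$. For $y\ge1$, let $\tilde f$ be the same difference for $y-1$, so that $\tilde f<0$ by the induction hypothesis.

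Apply $\Delta_1$ to (4). The term $D(x,y-1)^+$ is non-increasing in $x$. The increment of $-D(x-1,y)^-$ is at most $f(x-1)^+$, which is read as zero for $x=0$. Hence
$$(\alpha+2\beta_1+\mu+\beta_2y)f(x)\le L_1f(x)+\mu f(x-1)^++\beta_2y\tilde f(x)+\gamma\big(w(x+1)-w(x)\big). \tag{12}$$
The last two terms are non-positive. Lemma 4, applied to $f$ regarded as a function on $\mathbb N^2$ that ignores its second argument, gives $f\le0$.

Suppose $f(x)=0$. Then every term on the right of (12) is non-positive, so all of them vanish. For $y\ge1$ this contradicts $\tilde f<0$. For $y=0$ it gives $w(x+1)=w(x)$, whence $f(x)=u(x+1,0)-u(x,0)<0$, again a contradiction. This completes the induction.

*Part 2.* We claim that for all sufficiently small $\lambda_2$, no solution has a point $(x,y)$ with
$$D(x,y)\le0\le D(x+1,y).$$
Suppose there are such solutions along a sequence $\lambda_2\to0$. By Lemma 3 the offending points lie in a fixed finite set, so we may assume that they coincide. As in Appendix A, a subsequence converges pointwise to a solution for $\lambda_2=0$. The limit satisfies $D(x,y)\le D(x+1,y)$, contradicting Part 1.

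For small $\lambda_2$ and each $y\ge1$, the set $\{x:D(x,y-1)>0\}$ is therefore a finite initial segment of $\mathbb N$. Its cardinality is the required threshold $t(y)$. ∎

## F Proof of Theorem 3

Here $\mu_1R_1=1+\varepsilon/20$ and $\mu_2R_2=1$. With $u$ and $v$ the increments of $W$, the advantage in (1) of serving class 2 over class 1 in a state $(x,y)$ with $x,y\ge1$ equals
$$\varepsilon\Big(u(x-1,y)-4v(x,y-1)-\frac1{20}\Big). \tag{13}$$

Let $\varepsilon,\alpha,\lambda_1,\lambda_2\to0$. By (2), the increments of $W$ stay bounded, and $g=LW(0)\to0$. Every pointwise limit point $T$ of $W$ thus satisfies $T(0)=0$ and
$$(x+2y)T(x,y)=1+xT(x-1,y)+2yT(x,y-1)\qquad((x,y)\ne0).$$
This recursion has a unique solution, namely the expected time until all customers have abandoned:
$$T(x,y)=\int_0^\infty\Big(1-(1-e^{-t})^x(1-e^{-2t})^y\Big)\,dt.$$
So $W\to T$ pointwise. Substituting $s=e^{-t}$, we find that $u(x-1,y)-4v(x,y-1)$ converges to
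$$J(x,y)=\int_0^1(1-s)^x(1-s^2)^{y-1}(1-3s)\,ds.$$

For $y=1$ this equals $(x-1)/((x+1)(x+2))$. Hence
$$J(1,1)=0<\frac1{20},\qquad J(2,1)=\frac1{12}>\frac1{20},\qquad J(20,1)=\frac{19}{462}<\frac1{20}.$$
In the first column, direct integration and the bound $(1-s)(1-3s)\le1$ give
$$J(1,2)=\frac1{15}>\frac1{20},\qquad J(1,401)\le\int_0^\infty e^{-400s^2}\,ds=\frac{\sqrt\pi}{40}<\frac1{20}.$$
All five inequalities are strict. For sufficiently small parameters, (13) therefore has the asserted sign in each of the five states. ∎
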